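# Exact thermodynamics of Coulomb blockade with any number of almost open channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the free energy of a large quantum dot connected to leads by $M$ nearly open channels with unequal reflection amplitudes. The expansion in these amplitudes is summed to all orders, for any gate voltage and any temperature small compared with the charging energy. The partition function is the Wronskian of two solutions of a Schrödinger equation whose potential contains one factor per channel. The ground state energy reduces to a single integral. The capacitance is singular at half-integer gate charge only if the smallest amplitude is degenerate, and we find the coefficient of the singularity. For $M=2$ the known solution is recovered. For equal amplitudes we obtain a derivation of a formula conjectured by Lukyanov.

## I. Introduction

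The electrostatic energy $E_C(Q/e-N)^2$ of a quantum dot with charge $Q$ makes its equilibrium properties oscillate with the dimensionless gate voltage $N$. The oscillations fade as the contacts are opened. Present devices have several channels whose transmissions are tuned separately [1], and both the charge and the entropy of the dot can be measured [2].

Matveev [3] found the ground state energy for a nearly open single-mode contact. With spin such a contact has $M=2$ channels, and the capacitance diverges logarithmically at half-integer $N$. His solution extends to two unequal reflection amplitudes [4]. It relies on a mapping to free fermions, which is not available for $M\ge3$.

For more channels, perturbation theory and instanton methods give a first harmonic proportional to the product of the amplitudes [5]. Exact results for this model have been limited to *equal* amplitudes. Thermodynamic Bethe ansatz equations are known at integer and half-integer $N$ [6]. For general $N$, Lukyanov [7] obtained the partition function as a limit of an expression that he proposed and checked, noting that its derivation was lacking. Recent studies of the multichannel dot use the functional renormalization group and Monte Carlo simulation [8]. Channel asymmetry is a relevant perturbation, as is known from the weak-coupling Kondo model [9], so it cannot be neglected at low temperature.

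In this paper we solve the problem for any $M$ and any ratios of the amplitudes. In Sec. II we write the perturbation series as a Coulomb gas and regularize it by shifting an exponent. In Sec. III we sum the regularized series. In Sec. IV we remove the regulator and obtain the main result, Eq. (26). In Sec. V we find the ground state energy, Eq. (30), and its singularities.

The method builds on the relation between Baxter operators and differential equations, found by Dorey and Tateo [10] and derived for one boson by Bazhanov, Lukyanov, and Zamolodchikov [11]. The link between Kondo and sine-Gordon partition functions goes back to Ref. [12]. Shifting the exponent and separating a Gamma function are ideas of Ref. [7]. Vertex operators with channel-dependent weights, and equations of the type (18), appear in the generalized Gaudin model of Kotousov and Lukyanov [13]. To our knowledge, that correspondence has not been derived for unequal weights or applied to Coulomb blockade. We derive the part of it that we need.

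## II. Perturbation series in the reflection amplitudes

### A. Bosonized Hamiltonian

We use the model of Ref. [3] with $M\ge2$ channels, spin included, and set $\hbar=k_B=1$:

$$
H=H_0+E_C\Big(\frac1{2\pi}\sum_j\varphi_j-N\Big)^2-\frac D\pi\sum_j r_j\cos\varphi_j . \tag{1}
$$

Here $H_0$ describes free bosons, $\varphi_j/2\pi$ counts the electrons transferred through channel $j$, and $D\gg E_C$ is the bandwidth. The phases of the amplitudes only shift $N$, so we take $0<r_1\le\dots\le r_M\ll1$.

At $r_j=0$ the partition function $Z_0$ does not depend on $N$. The $M-1$ relative modes have the propagator $2\pi/|\omega|$, and the charge mode has $G_c=2\pi/(|\omega|+ME_C/\pi)$.

Expanding in $r_j$ produces vertices $e^{i\sigma\varphi_j}$ with charges $\sigma=\pm1$. The zero modes of the relative fields force the net charge to have the same value $W$ in every channel. With $\theta=2\pi N$ and $u=2\pi T\tau$, we find $Z/Z_0=\sum_We^{iW\theta}Z_W$, where

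$$
Z_W=\sum_m\frac{\lambda^m}{m!}\sum_{\{j_a,\sigma_a\}}\int_0^{2\pi}\prod_{a=1}^m\frac{r_{j_a}du_a}{2\pi}\,\mathcal W,
\qquad
\mathcal W=\prod_{a<a'}\Big|2\sin\frac{u_a-u_{a'}}2\Big|^{2\sigma_a\sigma_{a'}(\delta_{j_aj_{a'}}-h)} . \tag{2}
$$

The inner sum is restricted to net charge $W$ in each channel, and

$$
h=\frac1M,\qquad \lambda=\Big(\frac{\gamma ME_C}{2\pi^2T}\Big)^{1/M},\qquad \gamma=e^{0.5772\ldots}. \tag{3}
$$

Each pair also carries a factor $\exp[-\sigma_a\sigma_{a'}G_c(\tau_a-\tau_{a'})/M]$. It tends to unity at times longer than $1/E_C$ and serves as a short-time cutoff.

We take the limit $r_j\to0$, $T/E_C\to0$ at fixed $\lambda r_j$, term by term in the series. This is the limit in which Ref. [3] solves the case $M=2$.

### B. Short-time divergences

Consider a cluster of $m\ge2$ vertices with channel charges $c_j$ and total charge $c$. The integral over its size $\ell$ behaves as $\int\ell^{d-1}d\ell$, where

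$$
d=\sum_jc_j^2-hc^2+hm-1 . \tag{4}
$$

Gradient corrections raise $d$ by positive integers.

At $h=1/M$ the combination $\sum c_j^2-c^2/M$ vanishes if all $c_j$ are equal. Otherwise it is at least $1-1/M$. Hence only two kinds of clusters have $d\le0$.

* Neutral clusters with $m\le M$ shift the energy by a constant. Those with $m=M$ diverge logarithmically.
* Clusters with one vertex of the same sign in each channel diverge logarithmically. They shift the energy by a multiple of $r_1\cdots r_M\cos\theta$.

All other effects of the cutoff vanish as positive powers of $T/E_C$. We may therefore change the regularization and restore these two terms at the end.

We take $h$ irrational and slightly below $1/M$, keep $\lambda$ as a free parameter, and write

$$
\epsilon=1-Mh>0 . \tag{5}
$$

The integrals are defined by analytic continuation in the pair exponents [14]. Poles can occur only when some $d$ equals $0,-1,-2,\dots$. For irrational $h$, Eq. (4) gives an integer only if $m=c^2$, and then $d\ge1$. Every integral is therefore finite. We denote the resulting series by $Z_h=\sum_We^{iW\theta}Z_W$.

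## III. Summation of the regularized series

### A. Vertex operators

Choose vectors with $\mathbf g_i\cdot\mathbf g_j=2(\delta_{ij}-h)$. Introduce $M$ chiral bosons with canonical zero modes $\mathbf x_0,\mathbf p_0$ and oscillators whose components obey $[\beta_n,\beta_{-n}]=n$. Define

$$
V_{\mathbf g}(u)=e^{i\mathbf g\cdot\mathbf x_0}e^{iu(\mathbf g\cdot\mathbf p_0+\mathbf g^2/2)}
\exp\Big(\sum_{n>0}\frac{\mathbf g\cdot\boldsymbol\beta_{-n}}ne^{inu}\Big)
\exp\Big(-\sum_{n>0}\frac{\mathbf g\cdot\boldsymbol\beta_n}ne^{-inu}\Big),
$$

and put $V_+=\sum_jr_jV_{\mathbf g_j}$ and $V_-=-e^{-i\pi h}\sum_jr_jV_{-\mathbf g_j}$. The exchange phase is the same for all channels, so for any $r_j$

$$
V_\sigma(u)V_{\sigma'}(u')=q^{\sigma\sigma'}V_{\sigma'}(u')V_\sigma(u),\qquad u>u',\qquad q=e^{-2\pi ih}. \tag{6}
$$

Let $|s\rangle$ be the oscillator vacuum with $\mathbf g_j\cdot\mathbf p_0=s$ for all $j$. Let $|s;c_j\rangle$ be this state with its momentum shifted by $\sum c_j\mathbf g_j$. For $2\pi>u_1>\dots>u_m>0$, normal ordering gives

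$$
V_{\sigma_1}(u_1)\cdots V_{\sigma_m}(u_m)|s\rangle=\sum_{\{j_a\}}\Phi\,\mathcal W\prod_a r_{j_a}e^{i\sigma_au_a(s+c_{j_a}-hc)}
\exp\Big(\sum_{n>0}\frac{\sigma_a\mathbf g_{j_a}\cdot\boldsymbol\beta_{-n}}ne^{inu_a}\Big)|s;c_j\rangle . \tag{7}
$$

The phase $\Phi=e^{-i\pi hc(c-1)/2}\prod_j(-1)^{c_j(c_j-1)/2}$ depends only on the net charges.

A product of integrated operators can be evaluated either as one regularized integral or by letting the factors act in turn. A difference would be a contact term, arising when a vertex of the left factor approaches the circle from a distance $\delta$. Such terms scale as $\delta^{d+k}$ with integer $k\ge0$. This power is never zero, so they do not contribute.

### B. Functional relation

Put $y=\lambda^2$. For matrices $E_\pm$ in an auxiliary space, define

$$
\mathcal L=\mathcal P\exp\int_0^{2\pi}\frac{du}{2\pi}\,(E_+V_++E_-V_-), \tag{8}
$$

with larger $u$ to the left.

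First take a two-level system with $E_+|0\rangle=(q^{-1}-1)|1\rangle$ and $E_-|1\rangle=(1-q)y|0\rangle$. Apply $e^{i\pi s}\mathcal L_{00}+e^{-i\pi s}\mathcal L_{11}$ to $|s\rangle$. The charges alternate, and by Eq. (7) the dependence on $s$ is $e^{is(\pi-\ell)}$, where $\ell$ is the total length spent in level 1. The point $u=0$ is thus no longer special.

A rigid rotation by $u_0$ multiplies a component at oscillator level $K$ by $\exp[iu_0(\sum c_j^2+K)]$. Only $c_j=K=0$ survives the integration, so

$$
(e^{i\pi s}\mathcal L_{00}+e^{-i\pi s}\mathcal L_{11})|s\rangle=\mathcal T(y,s)|s\rangle . \tag{9}
$$

Exchanging the two levels shows that $\mathcal T$ is even in $s$.

Next take a ladder with $E_+|l\rangle=|l+1\rangle$ and $E_-|l\rangle=yf(l)|l-1\rangle$. We need two versions. In the first, $l\ge0$ and $f(l)=1-q^{-l}$, and we define

$$
A(y,s)=(1-\eta)\sum_{l\ge0}\eta^l\langle s|\mathcal L_{ll}|s\rangle,\qquad \eta=e^{-2\pi is}, \tag{10}
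$$

by continuation from $|\eta|<1$. In the second, $l$ runs over all integers and $f=1$. For $W\ge0$, $c=MW$ and $s=-W\epsilon$, Eq. (7) gives

$$
Y(y)\equiv\langle s;W,\dots,W|\mathcal L_{c0}|s\rangle=\Phi\,\lambda^{-c}Z_W . \tag{11}
$$

Now multiply a ladder operator on the right by a diagonal element of the two-level operator. Reordering the vertices with Eq. (6) gives an operator of the form (8) in the product space, with

$$
\begin{aligned}
E_+|l,0\rangle&=|l+1,0\rangle+(q^{-1}-1)q^{-l}|l,1\rangle, & E_+|l,1\rangle&=|l+1,1\rangle,\\
E_-|l,1\rangle&=yf(l)|l-1,1\rangle+y(1-q)q^l|l,0\rangle, & E_-|l,0\rangle&=yf(l)|l-1,0\rangle .
\end{aligned} \tag{12}
$$

For both choices of $f$, the vectors $v_l=|l,0\rangle+q^{-l}|l-1,1\rangle$ satisfy

$$
E_+v_l=v_{l+1},\qquad E_-v_l=(y/q)f(l-1)\,v_{l-1}.
$$

They form a ladder with $y\to y/q$, shifted up by one step. Modulo these vectors, $E_+|l,0\rangle=q|l+1,0\rangle$, so the quotient is a ladder with $y\to qy$. The weighted trace over the first ladder is the sum of the two parts:

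$$
\mathcal T(y,s)A(y,s)=e^{i\pi s}A(qy,s)+e^{-i\pi s}A(y/q,s). \tag{13}
$$

For the second ladder, take the $2\times2$ block of $\mathcal L$ from the basis $(|0,0\rangle,|{-1},1\rangle)$ to the basis $(|c,0\rangle,q^{-c}|c-1,1\rangle)$. Since $q^c=e^{-2\pi is}$, its trace gives $e^{-i\pi s}Y\mathcal T$. Triangularity gives $q^cY(qy)+Y(y/q)$ for the same trace. Thus $Y$ obeys Eq. (13) with $s=+W\epsilon$. That equation determines a power series from its first term, so

$$
Z_W=\lambda^{MW}z_W\,A(y,W\epsilon), \tag{14}
$$

where $z_W$ is the lowest-order coefficient in Eq. (2).

### C. Properties that determine the solution

Write $\mathcal T=\sum\mathcal T_ny^n$ and $A=\sum A_ny^n$, with $\mathcal T_0=2\cos\pi s$ and $A_0=1$. We establish three properties.

**(a)** *$\mathcal T_n(s)$ is even, entire, and bounded by a power of $|s|$ times $e^{\pi|\mathrm{Im}\,s|}$.* Indeed, the regularized integral is a distribution of finite order on $0\le\ell\le2\pi$, applied to $e^{is(\pi-\ell)}$.

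**(b)** *As $s\to-i\infty$, the coefficient of $y^n$ in $\ln(e^{-i\pi s}\mathcal T)$ is $O(|s|^{1-2nh})$.* This is the linked-cluster theorem. The weight $e^{-|s|\ell}$ binds the charges into dipoles of size $1/|s|$. In these units the circle has length $2\pi|s|$, and each vertex carries a factor $|s|^{-h}$.

A group of dipoles couples to distant groups only through operators of dimension at least 1. When $k$ groups are separated by a distance $R$, the connected integrand therefore falls as $R^{-k}$, while the phase volume grows as $R^{k-1}$. The relative integrals converge at large distances, and the center of mass gives one factor $|s|$.

**(c)** *$A_n$ is regular at $s=nh+k$ for $k=0,1,\dots$. At $s=nh-1$ it has at most a simple pole, with*

$$
y^n\operatorname*{Res}_{s=nh-1}A_n=e_n\frac{\Gamma(1-nh)}{\Gamma(nh)} . \tag{15}
$$

Here $e_n$ is the $n$th elementary symmetric polynomial of the numbers $\mu_j=yr_j^2/\Gamma^2(1-h)$. It vanishes for $n>M$.

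To derive (c), note that at order $y^n$ the element $\mathcal L_{ll}$ is a polynomial of degree $n$ in $q^{-l}$. Only its top term produces poles at $s=nh+k$, through the factor $(1-\eta)/(1-\eta q^{-n})$. The residue of this factor is $e^{-i\pi nh}\sin(\pi nh)/\pi$.

Let $J$ be the number of pairs in which a positive charge has smaller $u$ than a negative one. In the top term this ordering has weight $(-1)^nq^{n(n-1)/2-J}$. Let $X_\pm$ be the ordered integral of $n$ operators $V_\pm$. By Eq. (6), the same ordering enters $X_-X_+$ with weight $q^{n^2-J}$. Therefore

$$
\operatorname*{Res}_{s=nh+k}A_n=(-1)^ne^{i\pi hn^2}\,\frac{\sin\pi nh}\pi\,\langle s|X_-X_+|s\rangle . \tag{16}
$$

At $s=nh+k$ the integrand (7) of $X_+|s\rangle$ is periodic. Rotation invariance then requires $nk+\sum c_j^2+K=0$. For $k\ge0$ this is impossible, so there is no pole.

For $k=-1$ the condition forces $K=0$ and $n$ distinct channels. Both $X_+$ and $X_-$ then reduce to the Dyson integral [15]

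$$
\int\prod_{a=1}^n\frac{du_a}{2\pi}\prod_{a<a'}\Big|2\sin\frac{u_a-u_{a'}}2\Big|^{-2h}=\frac{\Gamma(1-nh)}{\Gamma^n(1-h)} . \tag{17}
$$

Their two phases $\Phi$ multiply to $(-1)^ne^{-i\pi hn^2}$, and Eq. (15) follows.

*Equation (13) and properties (a)–(c) determine $\mathcal T$ and $A$ uniquely.* Suppose two solutions agree below order $n$. By Eq. (13), their differences at order $n$ obey

$$
\delta\mathcal T_n=4\sin(\pi nh)\,\sin\pi(s-nh)\,\delta A_n .
$$

By (c) and evenness, $\delta\mathcal T_n$ vanishes at $s=\pm(nh+k)$ for all $k\ge-1$. Hence

$$
\delta\mathcal T_n(s)\,\Gamma(nh-1+s)\,\Gamma(nh-1-s)
$$

is entire. By (a) it is polynomially bounded, so it is a polynomial. By (b) it is $O(|s|^{-2})$ on the imaginary axis, so it is zero. This completes the induction.

### D. Schrödinger equation

We now construct a solution with the same properties. Consider

$$
\psi''=\Big[\frac{s^2}4+U(x)\Big]\psi,\qquad U=e^x\prod_j(1+\mu_je^{-hx})=\sum_{n=0}^Me_n\,e^{(1-nh)x}. \tag{18}
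$$

Let $\psi_s=e^{sx/2}(1+\dots)$ be the solution obtained by iteration from $x=-\infty$. Let $\chi$ be the solution with

$$
\chi\simeq\sqrt\pi\,U^{-1/4}\exp\Big(-\int\sqrt U\,dx\Big),\qquad x\to+\infty,
$$

where the large-$x$ expansion of $\sqrt U$ is integrated term by term without a constant. By standard theory [16], $\chi$ is entire in $y$ and $s^2$, and its asymptotic form holds for $|\mathrm{Im}\,x|<3\pi$. With $\mathrm{Wr}[\chi,\psi]=\chi\psi'-\chi'\psi$, define

$$
\tilde A(y,s)=\mathrm{Wr}[\chi,\psi_s]/\Gamma(1+s). \tag{19}
$$

At $y=0$ we have $\chi=2K_s(2e^{x/2})$ and $\tilde A=1$.

The functions $\chi_\pm=\chi(x\pm2\pi i;\,q^{\mp1}y)$ also solve Eq. (18). Their growing parts cancel in the sum, so $\chi_++\chi_-=\tilde{\mathcal T}\chi$, where $\tilde{\mathcal T}$ is entire and even in $s$. The same substitutions multiply $\psi_s$ by $e^{\pm i\pi s}$. Taking the Wronskian with $\psi_s$ gives Eq. (13).

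For large $|s|$ with $\mathrm{Re}\,s\ge0$, shift $x$ by $2\ln s$. The potential becomes $s^2[\frac14+e^x\prod_j(1+\mu_js^{-2h}e^{-hx})]$. If $|ys^{-2h}|$ is below a small constant, the WKB approximation holds uniformly on the new real axis, tilted slightly when $s$ is nearly imaginary. It gives $\ln\tilde A=O(|s|)$.

By Cauchy's estimate, the coefficient of $y^n$ in $\ln\tilde A$ is then $O(|s|^{1-2nh})$. Together with Eq. (13) and evenness, this gives (a) and (b).

In the iteration for $\psi_s$, a term $e^{(s/2+\alpha)x}$ acquires the denominator $\alpha(\alpha+s)$, with $\alpha>0$. All poles thus lie at negative $s$, and the residue at $s=-\alpha$ is a multiple of $\psi_\alpha$. For $\alpha=1-nh$ the multiple is $e_n/\alpha$. This reproduces Eq. (15), so (c) holds. We conclude that $A=\tilde A$.

It remains to find $z_W$. Put $n=MW$ and $k=-W$ in Eq. (16), so that $s=-W\epsilon$. The rotation condition forces $K=0$ and all $c_j=W$. Hence the residue of $A_n$ is $z_W^2\sin(\pi MWh)/\pi$.

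In Eq. (18) the same pole comes from $W$ iterations of the term $b^2e^{\epsilon x}$, where $b=(\mu_1\cdots\mu_M)^{1/2}$. It gives

$$
y^n\operatorname{Res}A_n=\frac{(-1)^{W-1}b^{2W}}{W!\,(W-1)!\,\epsilon^{2W-1}}\,\frac{\Gamma(1+W\epsilon)}{\Gamma(1-W\epsilon)} .
$$

The integral $z_W$ is convergent and positive, because Eq. (4) gives $d>0$ for every cluster of like charges. Equating the residues therefore yields $\lambda^{MW}z_W=(b/\epsilon)^W\Gamma(1+W\epsilon)/W!$. Equation (14) becomes

$$
Z_{\pm W}=\frac{(b/\epsilon)^W}{W!}\,\mathrm{Wr}[\chi,\psi_{W\epsilon}]. \tag{20}
$$

## IV. Free energy

### A. Sum over the net charge

By Eq. (20), $Z_h=\mathrm{Wr}[\chi,\Psi]$, where

$$
\Psi=\sum_We^{iW\theta}\frac{(b/\epsilon)^{|W|}}{|W|!}\psi_{|W|\epsilon},\qquad
\Big(\partial_x^2+\frac{\epsilon^2}4\partial_\theta^2\Big)\Psi=U\Psi . \tag{21}
$$

Put $B=be^{\epsilon x/2}$. If $U$ contained only its last term $B^2$, the sum would be $\sum_We^{iW\theta}I_W(2B/\epsilon)=e^{2B\cos\theta/\epsilon}$. We therefore write $\Psi=e^{2B\cos\theta/\epsilon}F$ and obtain

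$$
\Big(\partial_x^2+\frac{\epsilon^2}4\partial_\theta^2+2B\cos\theta\,\partial_x-\epsilon B\sin\theta\,\partial_\theta\Big)F=(U-B^2)F .
$$

The series $F-1$ contains only terms $e^{\alpha x+iW\theta}$ with $\alpha>h$. At each order in $\lambda$ the range of $W$ is finite. The denominators $\alpha^2-\epsilon^2W^2/4$ thus stay away from zero, and $F$ has a limit as $\epsilon\to0$. In that limit $\psi=e^{bx\cos\theta}F$ obeys $\psi''=(U-b^2\sin^2\theta)\psi$.

For even $M$ the expansion of $\sqrt U$ contains a term $b_0e^{\epsilon x/2}$ with $b_0\propto\lambda^M$. It puts a factor $e^{-2b_0/\epsilon}$ into $\chi$, which we also extract. For odd $M$ we set $b_0=0$. Order by order in $\lambda$,

$$
Z_h=e^{2(b\cos\theta-b_0)/\epsilon}\,\big\{\mathrm{Wr}[\chi,\psi]+O(\epsilon)\big\}. \tag{22}
$$

### B. Removal of the regulator

The poles at $\epsilon=0$ come from the logarithmic clusters of Sec. II B. Each has $M$ vertices, so none contains another. Subtracting their poles gives a finite series $Z_{\rm ren}$, and $Z_h$ is recovered by adding the poles back as extra vertices.

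The neutral clusters give only a constant factor. By Eq. (17), a charged cluster gives an extra vertex with fugacity $(b/\epsilon)e^{\pm i\theta}$. It interacts with other extra vertices through $|2\sin(u/2)|^{\pm2M\epsilon}$, and with ordinary vertices through $|2\sin(u/2)|^{\pm2\epsilon}$.

Expand these interactions in $\epsilon$ and call each logarithm a bond. Isolated extra vertices give the exponential in Eq. (22). An extra vertex with a single bond gives zero, since $\ln|2\sin(u/2)|$ has zero mean.

Any other connected set of $k$ extra vertices has at least $k$ bonds. It survives at $\epsilon\to0$ only if it has exactly $k$, that is, if it is a closed ring detached from the ordinary vertices. The Fourier coefficients of the logarithm are $-1/(2|n|)$, so a ring contributes $(-z)^k\zeta(k)/k$ to $\ln Z_h$, where $z=2Mb\cos\theta$. The sum over $k\ge2$ is $\ln[\gamma^z\Gamma(1+z)]$. Therefore

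$$
Z_{\rm ren}=\frac{\mathrm{Wr}[\chi,\psi]}{\gamma^z\,\Gamma(1+z)} . \tag{23}
$$

The Gamma function cancels the poles of $\psi$. The right-hand side is thus entire in $\lambda r_j$, and the renormalized series converges at all temperatures.

To restore the physical cutoff, we replace each pole $1/d$ by $\ln(E_C/T)$ plus a constant. Equation (4) gives $d=(M-1)\epsilon$ for the charged clusters and $d=-\epsilon$ for the neutral ones. So $Z_{\rm ren}$ is multiplied by $(E_C/T)^{2(M-1)b\cos\theta+2b_0}$.

Finally, we substitute $x\to Mx+2\ln b$. The terms with $b_0$ combine into $(E_C/Tb)^{2b_0}$. This is a constant shift of the energy, because both $b$ and $b_0$ are proportional to $1/T$. We introduce

$$
\kappa=Mb=\frac{E_*}T,\qquad
E_*=\frac{\gamma M^2E_C}{2\pi^2\,\Gamma^M(1-1/M)}\prod_jr_j,\qquad
\rho_j=\frac{r_j^2}{(r_1\cdots r_M)^{2/M}} . \tag{24}
$$

The differential equation becomes

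$$
\psi''=\kappa^2\big[P(e^x)-\sin^2\theta\big]\psi,\qquad P(w)=\prod_{j=1}^M(w+\rho_j). \tag{25}
$$

From here on, $\psi$ is $e^{\kappa x\cos\theta}$ times a power series in $e^x$ that starts with 1. The solution $\chi$ behaves as $P^{-1/4}\exp(-\kappa\int\sqrt P\,dx)$ at $x\to+\infty$. The partition function is

$$
\boxed{\;\frac Z{Z_0}=\sqrt{\frac\pi{M\kappa}}\;e^{-E_0/T}\,\big(\kappa^2e^{L}\big)^{\kappa\cos\theta}\,\frac{\mathrm{Wr}[\chi,\psi]}{\Gamma(1+2\kappa\cos\theta)}\;} \tag{26}
$$

where $E_0$ is independent of $N$ and $T$, and

$$
L=2\Big(1-\frac1M\Big)\ln\frac{E_C}{E_*}+c_M . \tag{27}
$$

The number $c_M$ depends only on $M$. It is fixed by the single term of order $r_1\cdots r_M$ in Eq. (2), with $G_c$ retained, and we have not evaluated it. It enters the free energy only as $-c_ME_*\cos\theta$. The entropy, the higher harmonics, and the singularities do not depend on it.

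For $M=2$, Eq. (25) is Whittaker's equation. The Wronskian in Eq. (26), divided by the Gamma function, is proportional to $1/\Gamma(\frac12+\mathcal E/T)$, where

$$
\mathcal E=\frac{\gamma E_C}{\pi^3}\,|r_1+r_2e^{i\theta}|^2 .
$$

With logarithmic accuracy the ground state energy is $-\mathcal E\ln(E_C/\mathcal E)$, in agreement with Refs. [3,4]. For equal amplitudes, Eqs. (24)–(26) reproduce the formula of Ref. [7], including its energy scale.

## V. Ground state energy and Kondo singularities

### A. Zero-temperature limit

Low temperature is the WKB limit $\kappa\to\infty$. Let $w(t)$ be the largest real root of $P(w)=1+t$, and define

$$
R(t)=\ln\frac t{w(t)} . \tag{28}
$$

The polynomial $P$ rises monotonically from $P(-\rho_1)=0$ through $P(0)=1$, so $R$ is analytic for $t>-1$.

Put $\xi=\cos\theta$ and $p=(P-\sin^2\theta)^{1/2}$. Then $x=\ln(p^2-\xi^2)-R(p^2-\xi^2)$. The decaying solution is $\chi\simeq p^{-1/2}e^{-\kappa S}$, with

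$$
S=\int p\,dx=xp+\int_p^\Lambda x\,dp+\text{const}.
$$

The constant becomes independent of $\theta$ as $\Lambda\to\infty$.

For $\xi>0$ there are no turning points at real $x$. Up to a shift of $E_0$,

$$
\mathrm{Wr}[\chi,\psi]\simeq2\kappa\sqrt\xi\,\exp\Big(-\kappa\int_\xi^\Lambda x\,dp\Big).
$$

The $\xi$-dependent part of $\int_\xi^\Lambda\ln(p^2-\xi^2)\,dp$ is $2\xi-2\xi\ln2\xi$. It cancels against Stirling's formula for the Gamma function, leaving only the integral of $R$.

For $\xi\le0$ we use an exact identity. Expanding $\chi$ in the two solutions $\psi$ with exponents $\pm\kappa\xi$, we find

$$
\frac{Z(\theta)Z(\pi-\theta)}{Z_0^2}=\frac{e^{-2E_0/T}}{2iM\kappa}\,\mathrm{Wr}\big[\chi(x+i\pi),\chi(x-i\pi)\big]. \tag{29}
$$

Continue $\chi$ from infinity to $w=e^x=-\rho_1$ along the curve $\arg P=\pi$ in the upper half-plane. On this curve $p=i|p|$ and $dx=d\ln|P|\big/\sum_j\frac w{w+\rho_j}$. The sum has a nonnegative imaginary part, so $\mathrm{Re}\,S$ never decreases toward infinity. This is the condition for the WKB form to remain valid [16].

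For $\sin\theta\ne0$ we thus reach the real interval $0<P<\sin^2\theta$, where $\chi$ is a running wave. The Wronskian in Eq. (29) equals $2i\kappa\,e^{-2\kappa\,\mathrm{Re}\,S}$, with $S$ taken at $p=0$. Its $\theta$-dependent exponent is $2\kappa\int_0^\Lambda R\,dp$.

Since $R(p^2-\xi^2)$ is even in $p$, we have $2\int_0^\Lambda=\int_\xi^\Lambda+\int_{-\xi}^\Lambda$. Both signs of $\xi$ therefore give $Z/Z_0\simeq M^{-1/2}e^{-E/T}$, with

$$
\boxed{\;E(N)=\text{const}-E_*\Big[L\cos\theta+\int_{\cos\theta}^{\Lambda}R(p^2-\cos^2\theta)\,dp\Big],\qquad\Lambda\to\infty\;} \tag{30}
$$

The divergence at the upper limit does not depend on $N$. The mean charge $\langle Q\rangle/e=N-E'(N)/2E_C$ is

$$
\frac{\langle Q\rangle}e=N-\frac{\pi E_*}{E_C}\sin\theta\,\Big[L-\ln\sum_j\frac1{\rho_j}-2\cos\theta\int_{\cos\theta}^\infty R'(p^2-\cos^2\theta)\,dp\Big]. \tag{31}
$$

### B. Singularities at half-integer gate charge

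The argument of $R$ reaches $-1$ only at $\theta=\pi$, so $E(N)$ is analytic elsewhere. Suppose the smallest amplitude occurs $k$ times. Near $P=p^2+\sin^2\theta=0$,

$$
R=-\ln\rho_1+\ln(1-P)+C_kP^{1/k}+\dots,\qquad
C_k=\prod_{j>k}\Big(1-\frac{r_1^2}{r_j^2}\Big)^{-1/k}. \tag{32}
$$

For $k=1$ the energy is analytic. For $k\ge2$, put $\delta=2\pi|N-\frac12|$. Integration over $p$ gives the leading singular term

$$
E_{\rm sing}=-C_kE_*\times
\begin{cases}
\delta^2\ln(1/\delta), & k=2,\\[6pt]
\dfrac{\sqrt\pi\,\Gamma(-\frac12-\frac1k)}{\Gamma(-\frac1k)}\,\delta^{1+2/k}, & k\ge3 .
\end{cases} \tag{33}
$$

Exactly at $\theta=\pi$, the curve used in Eq. (29) ends at a turning point of order $k$. Near it, $\chi(x\pm i\pi)$ are the solutions that decay in the two sectors adjacent to that of positive $w+\rho_1$. Their Wronskian acquires the Stokes multiplier $2\cos[\pi/(k+2)]$ of a pure power potential [16]. Relative to the open dot, the residual entropy is

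$$
\Delta S=\ln\Big(\frac2{\sqrt M}\cos\frac\pi{k+2}\Big). \tag{34}
$$

The exponents in Eq. (33), and the factor $2\cos[\pi/(k+2)]$, are those of the $k$-channel Kondo model [17]. The $k$ most open channels thus control the critical point, as renormalization group arguments predict. Here this follows from the solution, which also gives the amplitudes. For $k=M=3$, Eq. (34) agrees with Ref. [6].

As a first application, take a spin-degenerate contact with $m$ orbital modes, so that $M=2m$. Label the modes by their amplitudes $r_1<r_2\le\dots\le r_m$. Then $k=2$, and the singular part of the differential charge is

$$
\frac1e\frac{\partial\langle Q\rangle}{\partial N}\simeq\frac{8\gamma m^2r_1^2}{\Gamma^{2m}(1-\frac1{2m})}\prod_{i=2}^m\frac{r_i^4}{r_i^2-r_1^2}\;\ln\frac1{|N-\frac12|}. \tag{35}
$$

For $m=1$ the prefactor is $8\gamma r_1^2/\pi$, as in Ref. [3].

As a second application, take three nearly equal channels with $r_1<r_2\le r_3$. The asymmetry cuts off the $\delta^{-1/3}$ divergence of the capacitance. At $\theta=\pi$ the bracket in Eq. (31) is $L+2\int_{-\rho_1}^\infty dw/\sqrt P+O(1)$. The part of the peak height that diverges as the asymmetry vanishes is

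$$
\frac1e\frac{\partial\langle Q\rangle}{\partial N}\Big|_{N=1/2}\simeq\frac{4\pi^3E_*/E_C}{\mathrm{AGM}\big(\sqrt{\rho_2-\rho_1},\sqrt{\rho_3-\rho_1}\big)}, \tag{36}
$$

where AGM is the arithmetic-geometric mean.

## VI. Conclusion

We have summed the weak-reflection series for a dot with any number of unequal channels. Equation (26) gives the free energy for all gate voltages and all ratios $T/E_*$, up to a constant and the number $c_M$ under the logarithm in the first harmonic. Equation (30) gives the full shape of the zero-temperature oscillations. The degeneracy of the smallest amplitude sets the type of singularity at half-integer $N$, and the other channels enter its coefficient through Eqs. (24) and (32).

The result is exact in the limit $r_j\to0$, $T/E_C\to0$ at fixed $M$, taken order by order with the usual power counting. Reflection amplitudes of order unity and transport through the dot are not covered.
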